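\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\T{\mathbb T}
\def\g{\mathfrak g}\def\p{\mathfrak p}\def\q{\mathfrak q}\def\h{\mathfrak h}
\def\f{\mathfrak f}\def\rr{\mathfrak r}
\def\S{\mathcal S}\def\D{\mathcal D}\def\B{\mathcal B}\def\V{\mathcal V}\def\E{\mathcal E}
\def\G{\mathbf G}\def\HH{\mathbf H}
\def\la{\lambda}\def\si{\sigma}\def\va{\varphi}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\spn}{span}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\begin{document}
\title{A sharp retract theorem for nilpotent Lie groups}
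\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(\pi_t)_{t\in N}$ be a smooth family of irreducible representations of a connected, simply connected nilpotent Lie group $G=\exp\g$, induced from polarisations. We prove that every smooth, compactly supported field of Schwartz kernels on $N$ is the Fourier transform of a Schwartz function if and only if the corresponding family of co-adjoint orbits is embedded in $\g^*$. The function can then be chosen linearly and continuously. This frees the retract theorem of Lin, Ludwig and Molitor-Braun from the restriction to a small open set and to a single layer. Within one layer we also allow singular sets and non-compact supports. As an application, the proper closed $\G$-prime ideals of $L^1(G)$ are kernels of orbits for every Lie group $\G$ of automorphisms with finitely many components, whether or not its orbits are locally closed. This fails for a subgroup of $SL_3(\Z)$ acting on $\R^3$.
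\end{abstract}

\section{Introduction}

By Kirillov's theory \cite{Ki}, the irreducible unitary representations of a connected, simply connected nilpotent Lie group $G=\exp\g$ correspond to the co-adjoint orbits in $\g^*$. Howe \cite{Ho} proved that every smooth operator on the space of such a representation $\pi$ has the form $\pi(f)$ with $f\in\S(G)$. A \emph{retract theorem} is a version of this result with parameters. For generic representations one can use Fourier inversion, see \cite{LZ,LMS}. Lin, Ludwig and Molitor-Braun \cite{LLM} treated an arbitrary invariant sub-manifold $M\subset\g^*$. They found \emph{some} relatively compact open subset $\mathcal M$ of the top layer $M_I$ of $M$ such that all adapted fields supported in $G\cdot\mathcal M$ are Fourier transforms. Their set $\mathcal M$ results from repeated shrinking and need not contain a prescribed point. We know of no later strengthening. The analogous problem for $C^*(G)$ is treated layer by layer in \cite{BBL}.

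In this paper we determine exactly which smooth families of representations admit a retract for all compactly supported fields: those whose orbits form an embedded family (Theorem \ref{main}). The condition involves no layers. In particular, the theorem of \cite{LLM} holds for every relatively compact $\mathcal M\subset M_I$ (Corollary \ref{top}). A second, independent argument gives a retract for rapidly decreasing fields on a whole layer, which may be singular (Theorem \ref{layer}). We do not treat non-compactly supported fields which cross the layers of that theorem, or fields on orbits of varying dimension.

The proof of Theorem \ref{main} is an induction on the dimension of the orbits. As in \cite{LZ,LLM} it passes through variable groups. The dependence on the parameter is absorbed by the functional calculus of Dixmier and Hulanicki \cite{Di,Hu}, applied to a field of rank one projections. We construct this field by taking limits of polarisations, a device which appears in \cite{Jo,Lu90}.

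Retracts are used to describe the ideals of $L^1(G)$ which are prime relative to a group $\G$ of automorphisms. Such ideals are known to be kernels of orbits for the inner automorphisms \cite{Lu83}, for compact abelian groups \cite{Po84}, and for groups with locally closed orbits \cite{LLM}. The case of a semi-direct product of a compact and a unipotent group was announced in \cite{Po10}. We prove the result for all Lie groups with finitely many components. We also show that it is false for general discrete groups.

Section \ref{not} fixes the notation and Section \ref{res} contains the retract theorems. They are proved in Sections \ref{pf} and \ref{pflayer}. Section \ref{pr} deals with prime ideals.

\section{Notations and generalities}\label{not}

\subsection{Representations and kernel functions}

A dot denotes the adjoint or co-adjoint action. Sub-manifolds are embedded. We write $v\otimes w^*$ for the operator $\xi\mapsto\langle\xi,w\rangle v$. Let $\tau(g)$ be the distance from $g$ to the identity for a left invariant Riemannian metric. It is symmetric and subadditive, and each of $1+\tau(g)$, $1+|\log g|$ is bounded by a multiple of a power of the other.

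A \emph{pair} $(\q,\la)$ consists of a subalgebra $\q$ and of $\la\in\g^*$ with $\la([\q,\q])=0$. Put $Q=\exp\q$, $\chi_\la(\exp Y)=e^{-i\la(Y)}$ and
$$f^{\q,\la}(g)=\int_Qf(gq)\chi_\la(q)\,dq .$$
For $f\in\S(G)$, the operator $(\ind_Q^G\chi_\la)(f)$ has the kernel
\begin{equation}\label{ker}
(x,y)\mapsto\int_Qf(xqy^{-1})\chi_\la(q)\,dq=f^{y\cdot\q,\,y\cdot\la}(xy^{-1}).
\end{equation}
If $\p$ is a polarisation at $l$, then $\pi_l=\ind_P^G\chi_l$ is irreducible. We use the following known facts.
\begin{itemize}
\item[(K1)] Co-adjoint orbits are closed, $P$ contains the stabiliser of $l$, and $P\cdot l=l+\p^\perp$. The image $\pi_l(C^*(G))$ is the algebra of compact operators \cite{CG}.
\item[(K2)] The Kirillov map $\g^*/G\to\widehat G$ is a homeomorphism \cite{Br}.
\item[(K3)] $\ind_Q^G\chi_\la$ is a direct integral of representations $\pi_\mu$ with $\mu\in\la+\q^\perp$ \cite{CGG}.
\item[(K4)] In Malcev coordinates $G/P\cong\R^d$, the map sending $f$ to the kernel of $\pi_l(f)$ is a continuous surjection $\S(G)\to\S(\R^{2d})$ \cite{Ho,CG}.
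\end{itemize}

\subsection{Smooth families}

\begin{definition}
A \emph{smooth family of codimension $d$} on a manifold $N$ consists of the following data, all smooth in $t\in N$: a form $l_t\in\g^*$, a polarisation $\p_t$ at $l_t$ of codimension $d$, and a Malcev basis $X_1(t),\dots,X_d(t)$ relative to $\p_t$. The last condition means that these vectors span a complement of $\p_t$ and that each $\p_t+\spn(X_j(t),\dots,X_d(t))$ is a subalgebra.
\end{definition}

These are the data needed to speak of smooth fields of kernel functions, compare \cite[Section 2.7]{LLM}. Put $\si_t(x)=\exp(x_1X_1(t))\cdots\exp(x_dX_d(t))$. The map $(x,Y)\mapsto\si_t(x)\exp Y$ is a bijection $\R^d\times\p_t\to G$, and we normalise $dY$ so that $dg=dx\,dY$. This map and its inverse are polynomial of bounded degree, with coefficients smooth in $t$. One sees this by splitting off one ideal of codimension one at a time.

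Thus $G$ acts on $\R^d\cong G/P_t$, and $\pi_t=\ind_{P_t}^G\chi_{l_t}$ acts on $L^2(\R^d)$ by
\begin{equation}\label{poly}
\pi_t(g)\xi(x)=e^{i\,\omega(t,g,x)}\xi(g^{-1}\cdot x).
\end{equation}
Here $\omega$ and $g^{-1}\cdot x$ are polynomial in $(\log g,x)$ with coefficients smooth in $t$. Let $K_f(t,x,y)$ be the kernel of $\pi_t(f)$. By \eqref{ker}, for $f\in\S(G)$ this function is smooth, and each of its derivatives is polynomially bounded in $(x,y)$, locally uniformly in $t$.

We identify operators with their kernels. Let $\D(N)=C_c^\infty(N,\S(\R^{2d}))$, with the usual inductive limit topology.

Identify $\R^d$ with $\p_t^\perp$ by means of the basis dual to the $X_j(t)$. The \emph{orbit map} of the family is
$$\Theta:N\times\R^d\times\R^d\to\g^*,\qquad\Theta(t,x,\eta)=\si_t(x)\cdot(l_t+\eta).$$
If $g\si_t(x)=\si_t(g\cdot x)p$ with $p\in P_t$, put $g\cdot(t,x,\eta)=(t,g\cdot x,p\cdot(l_t+\eta)-l_t)$. This action is smooth, preserves $dx\,d\eta$ and makes $\Theta$ equivariant. By (K1), $\Theta(t,\cdot,\cdot)$ is a diffeomorphism onto $G\cdot l_t$.

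\subsection{Variable groups}

A \emph{variable group} is a family of nilpotent Lie brackets on a vector space $\g$, depending smoothly on a point $\beta$ of a manifold $\B$. The corresponding groups are denoted by $G_\beta$. A smooth family for a variable group includes a smooth map $t\mapsto\beta(t)$, and its other data refer to $G_{\beta(t)}$. The orbit map, with $\beta(t)$ as an extra component, takes values in $\B\times\g^*$. The space $\S(G)$ is replaced by $C^\infty(\B,\S(\g))$, and $\pi_t(f)$ means $\pi_t(f(\beta(t)))$.

\subsection{Vergne layers}

Let $Z_1,\dots,Z_n$ be a Jordan-H\"older basis and $\g_j=\spn(Z_j,\dots,Z_n)$. Let $\p_j(\la)$ be the Vergne polarisation of $\la|_{\g_j}$, that is, the sum over $i\ge j$ of the stabilisers of $\la|_{\g_i}$ in $\g_i$. Write $\p(\la)=\p_1(\la)$ and $\p_{n+1}(\la)=0$. The set
$$E(\la)=\{k;\ \p_k(\la)=\p_{k+1}(\la)\}$$
is constant on orbits. The vectors $Z_k$, $k\in E(\la)$, in increasing order, form a Malcev basis relative to $\p(\la)$.

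Put $\Lambda_E=\{\la;\ E(\la)=E\}$. Each layer $\g^*_I$ of \cite{LZ,LLM} lies in one $\Lambda_E$. We write $E'<E$ if the largest element of the symmetric difference of $E$ and $E'$ lies in $E$.

\subsection{Functional calculus}

The next lemma goes back to \cite{Di,Hu}.

\begin{lemma}\label{fc}
Let $a=a^*\in\S(G)$ and $u(s)=e^{isa}-1$. Then $u(s)\in\S(G)$, and each Schwartz semi-norm of $u(s)$ grows polynomially in $s\in\R$. Moreover $\|u(s)\|_1=O(|s|^{r_0})$ as $|s|\to\infty$, where $r_0$ depends only on $G$.
\end{lemma}

\begin{proof}
Let $w=1+\tau$. The exponential series converges in the norms $\|w^k\cdot\|_2$, and $u'=i(a+a*u)=i(a+u*a)$. Subadditivity of $\tau$ gives
$$\|w^k(a*u)-a*(w^ku)\|_2\le k\|w^ka\|_1\|w^{k-1}u\|_2 .$$
Convolution by $a$ is self-adjoint on $L^2(G)$. So Duhamel's formula and induction on $k$ give $\|w^ku(s)\|_2=O(|s|^{k+1})$. Since $G$ has polynomial growth, the Cauchy-Schwarz inequality bounds the norms $\|w^ku(s)\|_1$. Finally, left invariant derivatives of $u(s)=i\int_0^s(a+u(s')*a)\,ds'$ fall on $a$.
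\end{proof}

For $\va\in C_c^\infty(\R)$ with $\va(0)=0$ put $\va\{a\}=\frac1{2\pi}\int\hat\va(s)u(s)\,ds\in\S(G)$. Then $\pi(\va\{a\})=\va(\pi(a))$ for every unitary representation $\pi$.

\begin{lemma}\label{cut}
Let $\V\subset\g^*$ be open and invariant, let $l\in\V$, and let $v$ be a unit vector in the space of $\pi_l$. There are self-adjoint $h,h_1\in\S(G)$ such that $h*h_1=h$, $\pi_\mu(h_1)=0$ for $\mu\notin\V$, and $\pi_l(h)$ is a rank one projection with $\pi_l(h)v\ne0$.
\end{lemma}

\begin{proof}
By (K1) and (K2) there is $c=c^*\in C^*(G)$ which vanishes outside $\V$ and satisfies $\pi_l(c)=v\otimes v^*$. Choose $a=a^*\in\S(G)$ within $\frac18$ of $c$ in $C^*(G)$. Take $h=\va\{a\}$ and $h_1=\va_1\{a\}$, where $\va,\va_1$ are real and supported in $(\frac14,2)$, $\va=1$ on $[\frac34,\frac54]$, and $\va\va_1=\va$.
\end{proof}

\section{The retract theorem}\label{res}

\begin{theorem}\label{main}
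For a smooth family on $N$ the following are equivalent.
\begin{enumerate}
\item[(i)] The orbit map $\Theta$ is an embedding.
\item[(ii)] For every $F\in\D(N)$ there is $f\in\S(G)$ with $\pi_t(f)=F(t)$ for all $t\in N$.
\item[(iii)] For every invariant open set $\V$ containing the image of $\Theta$ there is a continuous linear map $R:\D(N)\to\S(G)$ such that
$$\pi_t(RF)=F(t)\quad(t\in N),\qquad\pi_\mu(RF)=0\quad(\mu\notin\V).$$
\end{enumerate}
The implication (i)$\Rightarrow$(iii) also holds for variable groups.
\end{theorem}

In the next statement, adapted fields and the layers $(\B\times\g^*)_I$ are those of \cite{LLM}.

\begin{corollary}\label{top}
Let $M\subset(\B\times\g^*)_{\le I}$ be an invariant sub-manifold, let $M_I=M\cap(\B\times\g^*)_I$, and let $C$ be any compact subset of $M_I$. Every adapted field on $M$ supported in $G\cdot C$ is the Fourier transform, on all of $M$, of a Schwartz function. This function depends linearly and continuously on the field. Additional Schwartz parameters $\alpha\in\R^r$ are allowed.
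\end{corollary}

\begin{examples}
Let $\g=\R X\ltimes\mathfrak a$, where $\mathfrak a=\spn(Y_1,\dots,Y_4)$ is abelian, $[X,Y_j]=-Y_{j+1}$ and $Y_5=0$. Identify $\la|_{\mathfrak a}$ with the polynomial $y\mapsto(\exp(yX)\cdot\la)(Y_1)$. A smooth curve of non-constant polynomials $q_t$ of degree at most $3$ defines a family with $\p_t=\mathfrak a$ and $\Theta(t,x,\eta)=(\eta,q_t(\cdot+x))$.

a) Let $q_t(y)=y+ty^2$, $t\in\R$. The coefficients of $q_t(\cdot+x)$ are $(c_0,c_1,c_2)=(x+tx^2,1+2tx,t)$. At each point one of the formulas $x=2c_0/(1+c_1)$, $x=(c_1-1)/(2c_2)$ applies. So $\Theta$ is an embedding and a retract exists. Yet the family changes its layer $\g_I^*$ at $t=0$, and $\pi_t$ has a second limit there, given by the polynomial $-y$.

b) Let $q_t(y)=y(1-ty)(1-2ty)$. Pass to $G\times\R$, and let $l_t$ take the value $t$ on the new basis vector. Then $\Theta$ is an injective immersion, and $t\mapsto\pi_t$ is a homeomorphism onto its image in the dual. But $q_t(\cdot+1/t)=q_{-t}\to q_0$ as $t\to0$, so (i) and (ii) fail.
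\end{examples}

Now fix $E$ with $\Lambda_E\ne\emptyset$. Put $d=|E|$, $\si(x)=\prod_{k\in E}\exp(x_kZ_k)$ and
$$\rr=\{\la\in\g^*;\ \la(Z_k)=0\text{ for }k\in E\}.$$
By \eqref{ker} and (K1), the Fourier transform of $f$ on $\Lambda_E$ is determined by the values $f^{\p(\la),\la}(\si(x))$ with $\la\in\Lambda_E\cap\rr$. Likewise, an adapted field $F$ is determined by the values $F(\la,\si(x),e)$.

For a polynomial $\Delta$ on $\rr$, let $\S_\Delta$ be the Fr\'echet space of smooth functions on $\R^d\times\{\Delta\ne0\}$ all of whose derivatives are $O((1+|x|+|\la|+|\Delta(\la)|^{-1})^{-k})$ for every $k$.

\begin{theorem}\label{layer}
There is a polynomial $\Delta$ such that $\Lambda_E\cap\rr$ is a relatively closed subset of $\{\Delta\neq0\}$ and the following holds. There is a continuous linear map $\Phi\mapsto f$ from $\S_\Delta$ to $\S(G)$ with
$$f^{\p(\la),\la}(\si(x))=\Phi(x,\la)\quad(\la\in\Lambda_E\cap\rr),\qquad\pi_\mu(f)=0\quad(E(\mu)<E).$$
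\end{theorem}

\section{Proof of the retract theorem}\label{pf}

The implication (iii)$\Rightarrow$(ii) is trivial. After two lemmas we prove (ii)$\Rightarrow$(i), and then (i)$\Rightarrow$(iii).

\subsection{Limits of pairs}

For $f\in L^1(G)$ and a pair $(\q,\la)$ of codimension $d$ put
$$\nu_f(\q,\la)=\int_{G/Q}|f^{\q,\la}(g)|\,d\dot g\le\|f\|_1 .$$
This number does not depend on the normalisation of $dq$, and it depends on $\la$ only through $\la|_\q$. Suppose that $\la=\Theta(t,y,\eta)$ and $\q=\si_t(y)\cdot\p_t$. Then $\la+\q^\perp=\Theta(\{(t,y)\}\times\R^d)$, and by \eqref{ker}
\begin{equation}\label{nu}
\nu_f(\q,\la)=\int_{\R^d}|K_f(t,x,y)|\,dx=:\nu_f(t,y).
\end{equation}

\begin{lemma}\label{lim}
The function $\nu_f$ is continuous, and it tends to $0$ as $\|\la|_\q\|\to\infty$.
\end{lemma}

\begin{proof}
Since $|\nu_f-\nu_{f'}|\le\|f-f'\|_1$, we may assume that $f\in C_c(G)$. Choose $\theta\in C_c(G)$ with $|f|\le\theta$, and give $\q$ its Euclidean measure. Then
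$$\nu_f(\q,\la)=\int_{\{\theta>0\}}\frac{|f^{\q,\la}(g)|}{\theta^{\q,0}(g)}\,\theta(g)\,dg .$$
The quotient is at most $1$, and for fixed $g$ it is continuous in $(\q,\la)$. It tends to $0$ as $\|\la|_\q\|\to\infty$, by the Riemann-Lebesgue lemma and the compactness of the Grassmannian. Now use dominated convergence.
\end{proof}

\subsection{First order variation}

Fix $t_0\in N$ and $w\in T_{t_0}N$. Write $\pi=\pi_{t_0}$, $\mathcal O=G\cdot l_{t_0}$ and $\dot\pi(f)=\partial_w\pi_t(f)$. By \eqref{poly} we have a finite sum $\dot\pi(f)=\sum_i\pi(p_if)D_i$, with polynomials $p_i$ on $G$ and polynomial differential operators $D_i$ on $\R^d$. So $\dot\pi:\S(G)\to\S(\R^{2d})$ is continuous, and
\begin{equation}\label{leib}
\dot\pi(a*b)=\dot\pi(a)\pi(b)+\pi(a)\dot\pi(b).
\end{equation}

\begin{lemma}\label{first}
The vector $\partial_wl_t$ is tangent to $\mathcal O$ if and only if $\dot\pi$ vanishes on $\S(G)\cap\ker\pi$.
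\end{lemma}

\begin{proof}
Put $T(f)=\tr\dot\pi(f)$, and let $\hat f$ be the Euclidean Fourier transform of $f\circ\exp$. By \eqref{ker},
$$K_f(t,x,x)=(2\pi)^{-d}\int\hat f(\Theta(t,x,\eta))\,d\eta .$$
Hence, for $\hat f\in C_c^\infty(\g^*)$,
\begin{equation}\label{T}
T(f)=(2\pi)^{-d}\iint d\hat f\big(\partial_w\Theta(t,x,\eta)\big)\,d\eta\,dx .
\end{equation}

Suppose that $\partial_wl_t$ is tangent to $\mathcal O$. By equivariance, $\partial_w\Theta$ is tangent to $\mathcal O$ everywhere. Integration by parts in \eqref{T} gives $T(f)=\iint(\hat f\circ\Theta)\,m\,dx\,d\eta$ with a smooth function $m$. By \eqref{leib} we have $T(a*b)=T(b*a)$, so $T$ is invariant under conjugation. Thus $m$ is constant, and by density $T$ is a multiple of $\tr\pi$. If $\pi(f)=0$, it follows that $\tr(\dot\pi(f)\pi(b))=T(f*b)=0$ for all $b\in\S(G)$. So $\dot\pi(f)=0$.

Conversely, suppose that $\dot\pi$ vanishes on the kernel. By (K4) and the open mapping theorem, $\dot\pi$ defines a continuous derivation $\partial$ of the operator algebra $\S(\R^{2d})$. For a projection $p$ in this algebra, $\partial p=p\,\partial p+(\partial p)p$. This gives $p(\partial p)p=0$ and then $\tr\partial p=0$. The rank one projections span a dense subspace, so $T=0$.

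If $\partial_wl_t$ were not tangent to $\mathcal O$, we could choose a real function $\psi$ near $l_{t_0}$ which vanishes on $\mathcal O$ and has $d\psi(\partial_wl_t)>0$. Taking for $\hat f$ the product of $\psi$ with a small non-negative bump function at $l_{t_0}$, we would get $T(f)>0$ from \eqref{T}.
\end{proof}

By equivariance, $\Theta$ is an immersion over $t_0$ exactly when $\partial_wl_t$ is not tangent to $\mathcal O$ for any $w\ne0$.

\subsection{Necessity of the embedding condition}

Assume (ii). Given $t\ne t'$, some field vanishes at $t$ but not at $t'$. So $\pi_t\not\cong\pi_{t'}$, and $\Theta$ is injective. Given $w\ne0$ at $t_0$, some field has $F(t_0)=0$ and $\partial_wF\ne0$. So $\Theta$ is an immersion by Lemma \ref{first}.

Let $\mu_n=\Theta(t_n,y_n,\eta_n)$ converge to $\mu\in G\cdot l_{t_0}$. We claim that $(t_n,y_n)$ is relatively compact. If not, we may assume that it leaves every compact set and that $\q_n=\si_{t_n}(y_n)\cdot\p_{t_n}$ converges to some $\q$. Then $(\q,\mu)$ is a pair of codimension $d$, so $\q$ is a polarisation at $\mu$.

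Choose $F\in C_c^\infty(N\times\R^{2d})$ with $F(t_0)\neq0$, and let $f$ be as in (ii). For each $g\in G$ the sequence $(t_n,g\cdot y_n)$ also leaves every compact set. So by \eqref{nu}, $\nu_f(g\cdot\q_n,g\cdot\mu_n)=0$ for large $n$. Lemma \ref{lim} gives $\nu_f(g\cdot\q,g\cdot\mu)=0$ for all $g$. By \eqref{ker} this means $\pi_\mu(f)=0$, which contradicts $F(t_0)\ne0$.

This proves the claim. It follows that $\eta_n$ is bounded, and by injectivity $(t_n,y_n,\eta_n)\to\Theta^{-1}(\mu)$. Thus (i) holds.

\subsection{A field of rank one projections}

From now on we assume (i) and fix $\V$ as in (iii).

\begin{lemma}\label{decay}
Let $B\subset\g^*$ be an open ball such that $\Theta^{-1}(B)$ is relatively compact. Let $h,h_1\in\S(G)$ be self-adjoint, with $h*h_1=h$ and $\pi_\mu(h_1)=0$ for $\mu\notin G\cdot B$. Then $K_h\in\D(N)$.
\end{lemma}

\begin{proof}
Both $\pi_t(h)$ and $\pi_t(h_1)$ vanish for $t$ outside a compact set $C$. Put $\rho_t(y)=\inf_{p\in P_t}\tau(\si_t(y)p)$. Then $|\rho_t(g\cdot y)-\rho_t(y)|\le\tau(g)$. Uniformly for $t\in C$, each of $1+\rho_t(y)$, $1+|y|$ is bounded by a multiple of a power of the other. Define
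$$\varepsilon(r)=\sup_{t\in C,\ \rho_t(y)\ge r}\nu_{h_1}(t,y),\qquad\kappa(r)=\sup_{t\in C,\ \rho_t(y)\ge r}\nu_h(t,y).$$

We first show that $\varepsilon(r)\to0$. Otherwise there are $t_n\in C$ and $y_n\to\infty$ with $\nu_{h_1}(t_n,y_n)\ge c>0$. Let $(\q_n,\la_n)$ be corresponding pairs as in \eqref{nu}. By Lemma \ref{lim}, $\la_n|_{\q_n}$ is bounded. We may therefore choose $\la_n$ bounded and assume that $(\q_n,\la_n)\to(\q,\la)$. Then $\nu_{h_1}(\q,\la)\ge c$.

By (K3) there is $\mu\in\la+\q^\perp$ with $\pi_\mu(h_1)\ne0$. So $g\cdot\mu\in B$ for some $g\in G$. Choose $\mu_n\in\la_n+\q_n^\perp$ with $\mu_n\to\mu$. For large $n$ the point $g\cdot\mu_n$ lies in $B$, and it has the form $\Theta(t_n,g\cdot y_n,\eta_n)$. Since $g\cdot y_n\to\infty$, this contradicts the choice of $B$.

Next, $h=h*h_1$ gives $\nu_h(t,y)\le\int\nu_h(t,z)|K_{h_1}(t,z,y)|\,dz$. Let $\rho_t(y)\ge2r$, and split the integral according to whether $\rho_t(z)\ge r$ or not. We obtain
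$$\kappa(2r)\le\varepsilon(2r)\kappa(r)+\|h\|_1\int_{\tau\ge r}|h_1| .$$
Fix $k$. For large $r$ this yields $(2r)^k\kappa(2r)\le\frac12r^k\kappa(r)+C_k$. Since $\kappa$ is bounded, $\kappa(r)=O(r^{-k})$.

As $h=h^*$, the same estimate holds with $x$ and $y$ exchanged. So the $L^1$-norm of $K_h$ on a ball of fixed radius around $(t,x,y)$ decreases rapidly in $(x,y)$. All derivatives of $K_h$ are polynomially bounded. On such a ball, the Gagliardo-Nirenberg inequality gives
$$\|\partial^\alpha K_h\|_\infty\le C\|K_h\|_{L^1}^\theta\|K_h\|_{C^{|\alpha|+1}}^{1-\theta}$$
with $\theta>0$. Hence all derivatives decrease rapidly.
\end{proof}

\begin{lemma}\label{es}
Each $t_0\in N$ has a coordinate neighbourhood $W\subset\R^m$, $m=\dim N$, with the following property. There are unit vectors $v_t\in\S(\R^d)$ and scalars $c(t)$, smooth in $t\in W$, with $c(t_0)\ne0$, and functions $e_s\in\S(G)$, $s\in\R^m$, continuous and of polynomial growth in $s$, such that
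$$\pi_t(e_s)=c(t)e^{is\cdot t}\,v_t\otimes v_t^*\quad(t\in W).$$
Moreover $\pi_t(e_s)=0$ for $t\notin W$, and $\pi_\mu(e_s)=0$ for $\mu\notin\V$.
\end{lemma}

\begin{proof}
By (i), a small ball $B$ around $l_{t_0}$ has relatively compact inverse image. Take $h$ from Lemma \ref{cut} for $G\cdot B$ and $l_{t_0}$. By Lemma \ref{decay}, $t\mapsto\pi_t(h)$ is smooth with values in $\S(\R^{2d})$.

For $t$ in a neighbourhood $W$ of $t_0$, the operator $\pi_t(h)$ has one simple eigenvalue near $1$, and the rest of its spectrum is near $0$. We can choose a unit eigenvector $v_t$ which is smooth in $t$ with values in $L^2$. By the eigenvalue equation it is smooth with values in $\S(\R^d)$. For a suitable real $\va$, the function $p=\va\{h\}$ satisfies $\pi_t(p)=v_t\otimes v_t^*$ on $W$.

For $f\in\S(G)$ put $c_f(t)=\langle\pi_t(f)v_t,v_t\rangle$. Let $w\in T_{t_0}N$ be non-zero. By (i) and Lemma \ref{first} there is $f$ with $\pi(f)=0$ and $\dot\pi(f)\ne0$. By \eqref{leib} and irreducibility,
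$$\partial_wc_{b^**f*a}=\langle\dot\pi(f)\pi(a)v_{t_0},\pi(b)v_{t_0}\rangle\ne0$$
for some $a,b\in\S(G)$. Taking real and imaginary parts, we see that the differentials of the $c_f$ with $f=f^*$ span $T^*_{t_0}N$. After shrinking $W$, we may therefore use $t_j=c_{f_j}(t)$ as coordinates, with $f_1,\dots,f_m$ self-adjoint. Put $b_j=p*f_j*p$. Then $\pi_t(b_j)=t_j\,v_t\otimes v_t^*$ on $W$.

By (i) there is a ball $B'\subset\V$ around $l_{t_0}$ with $\Theta^{-1}(B')\subset W\times\R^{2d}$. Take $h'$ from Lemma \ref{cut} for $G\cdot B'$ and $v_{t_0}$. Put $c=c_{h'}$ and
$$e_s=p*h'*p*e^{is_1b_1}*\cdots*e^{is_mb_m}.$$
Lemma \ref{fc} gives the growth estimate.
\end{proof}

\subsection{Reducing variable groups to fixed groups}

Let $(R_d)$ be the implication (i)$\Rightarrow$(iii) for all fixed groups and all families of codimension $d$.

\begin{lemma}\label{var}
$(R_d)$ implies the same statement for variable groups.
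\end{lemma}

\begin{proof}
Embed $\B$ in some $\R^k$. Let $\f=\g\oplus[\f,\f]$ be the free nilpotent Lie algebra of step $\dim\g$ generated by the vector space $\g$. Let $q_\beta:\f\to\g_\beta$ be the homomorphism extending the identity. It depends smoothly on $\beta$. The map
$$\iota:\B\times\g^*\to(\f\times\R^k)^*,\qquad\iota(\beta,l)=(l\circ q_\beta,\beta),$$
is an embedding which sends orbits onto orbits.

The forms $\iota(\beta(t),l_t)$, the polarisations $q_{\beta(t)}^{-1}(\p_t)\times\R^k$ and the vectors $X_j(t)\in\g\subset\f$ make up a smooth family of codimension $d$ for $\exp\f\times\R^k$. Its orbit map is the embedding $\iota\circ\Theta$. Its representations are $(\exp Y,z)\mapsto e^{-i\beta(t)\cdot z}\pi_t(\exp q_{\beta(t)}Y)$.

Choose an invariant open set $\tilde\V$ with $\iota^{-1}(\tilde\V)=\V$, and let $\tilde f$ be the retract of $F$ given by $(R_d)$. In exponential coordinates put
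$$f(\beta)(X)=\int_{\R^k}\int_{[\f,\f]}\tilde f(X+Y-q_\beta Y,z)\,e^{-i\beta\cdot z}\,dY\,dz .$$
The map $\tilde f\mapsto f$ is continuous into $C^\infty(\B,\S(\g))$. The Fourier transform of $f$ at $(\beta,l)$ is that of $\tilde f$ at $\iota(\beta,l)$.
\end{proof}

\subsection{Induction step}

We prove $(R_d)$ by induction on $d$. If $d>0$, assume $(R_{d-1})$. We keep the notation of Lemma \ref{es}.

\begin{lemma}\label{vec}
There are a neighbourhood $W'\subset W$ of $t_0$ and a continuous linear map $\xi\mapsto a_\xi$ from $\S(\R^d)$ to $C^\infty(W',\S(G))$ such that $\pi_t(a_\xi(t))v_t=\xi$ for $t\in W'$.
\end{lemma}

\begin{proof}
If $d=0$, the $\pi_t$ are characters. Take $a_\xi(t)=\xi v_t^{-1}\,\overline{\pi_t}\,\theta$, where $\theta\in C_c^\infty(G)$ has integral $1$.

Let $d>0$ and write $X=X_1(t)$. The subalgebra $\h_t=\p_t+\spn(X_2(t),\dots,X_d(t))$ has codimension one, so it is an ideal. After choosing a smooth frame near $t_0$, we regard $H_t=\exp\h_t$ as a variable group over $W$, shrinking $W$ for this proof if necessary.

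Apply $\exp(sX)$ to $l_t|_{\h_t}$, to $\p_t$ and to $X_2(t),\dots,X_d(t)$. This gives a smooth family of codimension $d-1$ on $W\times\R$, with $\beta(t,s)=t$. Its representations are
$$\varrho_{t,s}(h)=(\ind_{P_t}^{H_t}\chi_{l_t})(\exp(-sX)\,h\exp(sX)).$$
Its orbit map is
$$\Theta'(t,s,x',\eta')=\big(t,\ \Theta(t,(s,x'),(0,\eta'))|_{\h_t}\big).$$

We check that $\Theta'$ is an embedding. The line $\h_t^\perp$ is fixed pointwise by $G$. So in the coordinates $(t,\la)\mapsto(t,\la|_{\h_t},\la(X))$ on $W\times\g^*$, the embedding $(t,\Theta)$ has the form $(\Theta',\eta_1+r)$, where $r$ is smooth and independent of $\eta_1$. Hence $\Theta'\times\mathrm{id}_\R$ is an embedding, and so is $\Theta'$. By $(R_{d-1})$ and Lemma \ref{var}, the new family has a retract $R'$.

Write $L^2(\R^d)=L^2(\R,L^2(\R^{d-1}))$. Then
$$(\pi_t(\exp(uX)h)v)(s)=\varrho_{t,s-u}(h)\,v(s-u).$$
Choose $\theta\in C_c^\infty(\R)$ with integral $1$, and $\theta_1\in C_c^\infty(W)$ equal to $1$ on a neighbourhood $W'$ of $t_0$, such that $v_t(s)\ne0$ on the support of $\theta_1(t)\theta(s)$. Put
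$$F_u(t,s)=\theta_1(t)\theta(s)\,\frac{\xi(u+s)\otimes v_t(s)^*}{\|v_t(s)\|^2},\qquad\phi_u=R'(F_u).$$
The field $F_u$ is a Schwartz function of $u$ with values in $\D(W\times\R)$, and its support in $(t,s)$ lies in a fixed compact set. So $\phi_u$ is a Schwartz function of $u$ as well.

Define $a_\xi(t)$ by $a_\xi(t)(g)\,dg=\phi_u(t)(h)\,du\,dh$ for $g=\exp(uX)h$. It depends continuously on $\xi$. For $t\in W'$,
$$(\pi_t(a_\xi(t))v_t)(s)=\int F_u(t,s-u)\,v_t(s-u)\,du=\int\theta(s-u)\,\xi(s)\,du=\xi(s).\qedhere$$
\end{proof}

\subsection{The retract function}

Shrink $W'$ so that $c$ has no zero on it, and let $F\in\D(W')$. Expand $F(t)=\sum F_{\alpha\gamma}(t)\,\xi_\alpha\otimes\xi_\gamma^*$ in Hermite functions. The coefficients and all their derivatives decrease rapidly in $(\alpha,\gamma)$. Each semi-norm of $a_\alpha=a_{\xi_\alpha}$ grows polynomially in $\alpha$. Hence
$$\Psi(t,g,g')=c(t)^{-1}\sum_{\alpha,\gamma}F_{\alpha\gamma}(t)\,a_\alpha(t)(g)\,a_\gamma(t)^*(g')$$
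belongs to $C_c^\infty(W',\S(G\times G))$ and depends continuously on $F$. Write $\Psi(t)=\int_{\R^m}\hat\Psi(s)e^{is\cdot t}ds$ and define
$$RF=\int_{\R^m}\int_{G\times G}\hat\Psi(s,g,g')\;\delta_g*e_s*\delta_{g'}\;dg\,dg'\,ds .$$
Each semi-norm of $\delta_g*e_s*\delta_{g'}$ grows polynomially in $(s,g,g')$. So $R:\D(W')\to\S(G)$ is continuous.

By Lemma \ref{es}, $RF$ vanishes at $\mu\notin\V$ and at $t\notin W$. For $t\in W$,
$$\pi_t(RF)=c(t)\iint\Psi(t,g,g')\,\pi_t(g)(v_t\otimes v_t^*)\pi_t(g')\,dg\,dg' .$$
This is $0$ for $t\notin W'$. For $t\in W'$ it equals $\sum F_{\alpha\gamma}(t)\,\xi_\alpha\otimes\xi_\gamma^*=F(t)$, by Lemma \ref{vec}.

Finally, cover $N$ by such sets $W'_i$ with retracts $R_i$, and take a locally finite partition of unity $(\theta_i)$ subordinate to the cover. Then $F\mapsto\sum_iR_i(\theta_iF)$ satisfies (iii). This proves $(R_d)$. Together with Lemma \ref{var}, it completes the proof of Theorem \ref{main}.\qed

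\begin{proof}[Proof of Corollary \ref{top}]
The set $M_I$ is open in $M$. The coordinates $l(Z_j)$, $j\in I$, map each orbit in the layer diffeomorphically onto $\R^{|I|}$ \cite[Section 2.5]{LLM}. So their common zero set $N$ in $M_I$ is a sub-manifold which meets each orbit once, transversally. The Vergne polarisations and their Malcev bases define a smooth family on $N$.

Its orbit map is a bijection onto $M_I$. It is a local diffeomorphism along $N\times\{0\}$, and hence everywhere by equivariance. So it is an embedding, and adapted fields supported in $G\cdot C$ restrict to elements of $\D(N)$ with a fixed compact support. Apply (iii) with an invariant open set $\V$ such that $\V\cap M=M_I$. Since $R$ is linear and continuous, it carries Schwartz dependence on $\alpha$ along.
\end{proof}

\section{Rapidly decreasing fields on a layer}\label{pflayer}

We prove Theorem \ref{layer}. The idea is to write the Fourier transform on $\Lambda_E$ as a product of one-dimensional steps which remain invertible off $\Lambda_E$.

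\subsection{Extending the polarisations}

By downward induction we define polynomials $\Delta_j$, and for $j\notin E$ vectors
$$W_j(\la)\in Z_j+\spn(Z_k;\ k\in E,\ k>j).$$
They depend only on $\la|_{\g_{j+1}}$, and $W_j$ is a polynomial divided by a power of $\Delta_j$. Start with $\Delta_{n+1}=1$. Let $A_j$ be the matrix $(\la([Z_k,W_i]))$, with rows $k\in E$, $k\ge j$, and columns $i\notin E$, $i>j$. Put $\Delta_j=\Delta_{j+1}^r\det(A_jA_j^{T})$, with $r$ so large that $\Delta_j$ is a polynomial divisible by $\Delta_{j+1}$. If $j\notin E$ and $\Delta_j(\la)\ne0$, let $W_j$ be the unique vector of the above form which minimises $\sum_{i>j,\,i\notin E}\la([W_j,W_i])^2$.

Say that $\la$ is \emph{$j$-regular} if $E(\la)$ and $E$ have the same elements $\ge j$. We claim that then $\Delta_j(\la)\ne0$ and the $W_i$, $i\ge j$, form a basis of $\p_j(\la)$. Suppose that $\la$ is $(j+1)$-regular and that the claim holds at level $j+1$. Recall that $\p_{j+1}(\la)$ is maximal isotropic in $\g_{j+1}$, and that $j\in E(\la)$ exactly when it is maximal isotropic in $\g_j$. This gives two cases.
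\begin{itemize}
\item If $j\in E$, then $\la$ is $j$-regular if and only if $\Delta_j(\la)\ne0$.
\item If $j\notin E$, then $\Delta_j(\la)\neq0$, and $\la$ is $j$-regular if and only if the above minimum is $0$. In that case $W_j\in\p_j(\la)$.
\end{itemize}
The claim follows. It also follows that $\Lambda_E$ is the subset of $\{\Delta_1\ne0\}$ on which all $\la([W_i,W_j])$ vanish. We take $\Delta=\Delta_1|_\rr$.

\subsection{The inverse transform}

For $\la\in\rr$ write $\la_i=\la(Z_i)$, so that $\la(W_i)=\la_i$. Let $\E_j$ be the space of functions of $y=(y_i)_{i<j\text{ or }i\in E}$ and $(\la_i)_{i\ge j,\,i\notin E}$ which is defined like $\S_\Delta$, but with $\Delta_j$. Then $\E_1=\S_\Delta$. Also $\E_{n+1}=\S(G)$, through the coordinates $\gamma(y)=\prod_i\exp(y_iZ_i)$.

Let $\E_j'$ be defined like $\E_{j+1}$, but with $\Delta_j$ in place of $\Delta_{j+1}$. Extension by zero maps $\E_j'$ continuously into $\E_{j+1}$. If $j\in E$, then $\E_j'=\E_j$.

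Let $j\notin E$. Write $y=(y',x)$ with $y'=(y_i)_{i<j}$ and $x=(y_k)_{k\in E,\,k>j}$, and put $\si_j(x)=\prod_{k\in E,\,k>j}\exp(x_kZ_k)$. Wherever $\Delta_j\ne0$ there are unique $\tilde x$ and $z$ with
\begin{equation}\label{dec}
\si_j(x)\exp(sW_j)=\exp(sZ_j)\,\si_j(\tilde x)\prod_{i>j,\ i\notin E}\exp(z_iW_i).
\end{equation}
They are polynomial in $(x,s)$, and their coefficients are polynomials in $\la|_{\g_{j+1}}$ and $\Delta_j^{-1}$. Since each $\g_i/\g_{i+1}$ is central in $\g/\g_{i+1}$, the difference $\tilde x_k-x_k$ does not involve the $x_{k'}$ with $k'\ge k$. So $x\mapsto\tilde x$ has an inverse of the same kind. Define
$$T_j\phi(y',x,\la_j,\la_{>j})=\int_\R\phi(y',s,\tilde x,\la_{>j})\,e^{i\sum z_i\la_i}\,e^{-is\la_j}\,ds .$$
This map is composed of a change of variables, a multiplication by a phase, and a partial Fourier transform. Each of them is a topological isomorphism. Hence so is $T_j:\E_j'\to\E_j$.

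Given $\phi_1=\Phi$, let $\phi_{j+1}$ be the extension by zero of $\phi_j$ if $j\in E$, and of $T_j^{-1}\phi_j$ if $j\notin E$. Put $f=\phi_{n+1}$. The map $\Phi\mapsto f$ is linear and continuous. We claim that for $j$-regular $\la\in\rr$,
\begin{equation}\label{claim}
f^{\p_j(\la),\la}(\gamma(y))=\phi_j(y,\la),
\end{equation}
where the missing coordinates of $y$ are set equal to $0$.

This is clear for $j=n+1$, and nothing changes in passing from $j+1$ to $j\in E$. For $j\notin E$ we have
$$f^{\p_j,\la}(g)=\int f^{\p_{j+1},\la}(g\exp sW_j)\,e^{-is\la_j}ds .$$
By \eqref{dec} and the covariance of $f^{\p_{j+1},\la}$ under $P_{j+1}$, the right side at $g=\gamma(y)$ is $T_j\phi_{j+1}=\phi_j$. This proves \eqref{claim}. The case $j=1$ is the first assertion of the theorem.

Now let $E(\la)<E$. Then there is $j\in E$ such that $\la$ is $(j+1)$-regular but not $j$-regular. These properties and the function $f^{\p_{j+1}(\la),\la}$ depend only on $\la|_{\g_{j+1}}$, and they do not change under the action of $P_{j+1}(\la)$ on $\la$. By (K1) we may therefore assume that $\la\in\rr$. Then $\Delta_j(\la)=0$, so $\phi_{j+1}(\cdot,\la)=0$. By \eqref{claim}, $f^{\p_{j+1}(\la),\la}=0$, and hence $f^{\p(\la),\la}=0$. This holds at every point of the orbit, so $\pi_\la(f)=0$ by \eqref{ker}.\qed

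\section{$\G$-prime ideals in $L^1(G)$}\label{pr}

Let $\G\subset\Aut(G)$ contain the inner automorphisms. A closed $\G$-invariant ideal $I$ of $L^1(G)$ is \emph{$\G$-prime} if, for $\G$-invariant two-sided ideals $I_1,I_2$, the inclusion $I_1*I_2\subset I$ forces $I_1\subset I$ or $I_2\subset I$. For $C\subset\g^*$ put $\ker C=\bigcap_{l\in C}\ker\pi_l\subset L^1(G)$. Kernels of $\G$-orbits are $\G$-prime \cite{LLM}.

\subsection{Groups with finitely many components}

\begin{theorem}\label{prime}
Let $\G$ be a Lie group with finitely many components. Then every proper $\G$-prime ideal of $L^1(G)$ is the kernel of a $\G$-orbit in $\g^*$.
\end{theorem}

\begin{proof}
We follow the general scheme of \cite{Lu83,Po84,LLM}. The regularisation in Step 4 goes back to Herz \cite{He}. Let $I$ be such an ideal. The set $C=\{l;\ \pi_l(I)=0\}$ is closed and $\G$-invariant.

\emph{Step 1: the algebra $J=\S(G)\cap\ker C$ is contained in $I$.} We use the following result of \cite{Lu80}: if $a=a^*\in\S(G)$, $b\in J$ and $a*b=b*a=a$, then $a\in I$. It shows that $\va\{a\}\in I$ whenever $a=a^*\in J$ and $\va$ is real and vanishes near $0$.

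By Lemma \ref{fc} there is $r$, depending only on $G$, such that $\va\mapsto\va\{a\}\in L^1(G)$ is continuous for the $C^r$-norm on functions with a fixed compact support. The function $s^{r+1}$, cut off outside the spectrum of $a$, is a $C^r$-limit of functions vanishing near $0$. So $a^{r+1}\in I$.

For self-adjoint $a,b\in J$ we thus have $(a+sb)^{r+1}\in I$ for all real $s$, and hence for $s=i$. The Nagata-Higman theorem \cite{Hi} says that an algebra of characteristic zero satisfying $x^{r+1}=0$ is nilpotent. So a power of the $\G$-invariant ideal $\overline J$ lies in $I$, and $\overline J\subset I$ by primeness. In particular $C\ne\emptyset$.

\emph{Step 2: $C$ is the closure of an orbit.} Suppose that $C=C_1\cup C_2$ with $C_1,C_2$ closed and $\G$-invariant. By Step 1, the product of the ideals $\overline{\S(G)\cap\ker C_i}$ lies in $I$. So one of them lies in $I$, and Lemma \ref{cut} gives $C=C_1$ or $C=C_2$. Thus every non-empty invariant open subset of $C$ is dense. By Baire's theorem, $C=\overline{\G\cdot l}$ for some $l$.

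\emph{Step 3: there is a closed group $\HH\subset\Aut(G)$, containing the inner automorphisms, such that $\Omega=\HH\cdot l$ is locally closed, lies in $C$ and is a neighbourhood of $l$ in $C$.} Let $\G_0$ be the identity component of $\G$, and let $\mathbf A$ be the identity component of its real Zariski closure. The orbits of $\mathbf A$ are locally closed, and $[\mathbf A,\mathbf A]\subset\G_0$ by a theorem of Chevalley \cite{Ch}. So, with $\mathbf A_l$ the stabiliser of $l$, the set $\HH=\overline{\G_0\mathbf A_l}$ is a group. Its orbit $\Omega$ is closed in $\mathbf A\cdot l$, and $\G_0\cdot l$ is dense in $\Omega$. Hence $\Omega$ is locally closed, and it is open in $C_0=\overline{\G_0\cdot l}$.

Now $C$ is a finite union of translates $aC_0$ with $a\in\G$. If $l\in aC_0$, then $C_0\subset aC_0$. Equality follows because a power of $a$ lies in $\G_0$. So $C$ and $C_0$ coincide near $l$.

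\emph{Step 4: $\ker C\subset I$.} Let $\HH'$ be the stabiliser in $\HH$ of the closed set $G\cdot l$. The sub-manifold $\Omega$ is a fibre bundle over $\HH/\HH'$ with fibre $G\cdot l$. Choose a smooth section $t\mapsto a_t\in\HH$ over a small neighbourhood $N$ of the base point. Transport $l$, a polarisation and a Malcev basis by $a_t$. We get a smooth family with $\pi_t=\pi_l\circ a_t^{-1}$. Its orbit map is an embedding onto a relatively open subset $\Omega_1$ of $C$.

Let $R$ be the retract of Theorem \ref{main} for $\V=\g^*\setminus(C\setminus\Omega_1)$. Fix $F\ne0$ in $\D(N)$ and put $b=RF$. Then $b\notin I$. For $\theta\in C_c^\infty(\HH)$, $b'\in\S(G)$ and $f\in L^1(G)$ put
$$f_\theta=\int_\HH\theta(a)\,a\cdot f\,da,\qquad Uf=b*f_\theta*b',$$
where $\HH$ acts isometrically on $L^1(G)$ and $da$ is a left Haar measure.

The operator $\pi_t(f_\theta)=\int\theta(a_ta)\,\pi_l(a\cdot f)\,da$ is smooth in $t$, and the norm of each derivative is locally $O(\|f\|_1)$. By (K4), $\pi_t(b')$ is smooth in $t$ with values in $\S(\R^{2d})$. So
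$$f\mapsto\hat Uf=\big(F(t)\,\pi_t(f_\theta)\,\pi_t(b')\big)_{t\in N}$$
is continuous from $L^1(G)$ to $\D(N)$.

If $f\in\S(G)$, then $Uf-R\hat Uf\in J\subset I$. By continuity, $Uf-R\hat Uf\in I$ for all $f\in L^1(G)$. If $f\in\ker C$, then $f_\theta\in\ker\Omega$, so $\hat Uf=0$ and $Uf\in I$. Letting $\theta$ and $b'$ run through approximate identities, we get $b*\ker C\subset I$.

The set $\{b'';\ b''*\ker C\subset I\}$ is a $\G$-invariant ideal. It contains $b$, so it is not contained in $I$. By primeness, $\ker C\subset I$. Hence $I=\ker C=\ker(\G\cdot l)$.
\end{proof}

Finiteness of the number of components was used only in Step 3. If $\G\cdot l$ is locally closed, that step holds with $\HH=\overline\G$. So the proof also covers the groups considered in \cite{LLM}.

\subsection{A discrete counterexample}

\begin{theorem}
There are a group $\G\cong\Z^2\rtimes\Z$ in $SL_3(\Z)$ and a proper $\G$-prime ideal of $L^1(\R^3)$ which is not the kernel of any subset of the dual.
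\end{theorem}

\begin{proof}
We make Malliavin's construction \cite{Ma}, in the tensor form of Varopoulos \cite{Va}, invariant under a toral automorphism. We write $A(\cdot)$ for Fourier algebras and identify $L^1(\R^3)$ with $A(\R^3)$.

\emph{Coding.} Let $T\in SL_2(\Z)$ be hyperbolic. Choose a set $\mathcal A=\{0,w_*,w_+,w_-\}$ of four homoclinic points in $\T^2$, so that $T^kw\to0$ exponentially as $|k|\to\infty$ for $w\in\mathcal A$. For $\omega\in\mathcal A^\Z$ put $x(\omega)=\sum_kT^{-k}\omega_k$. After replacing $T$ by a power, $T^kx(\omega)$ always lies in a small ball around $\omega_k$, and the four balls have disjoint closures.

Choose real $\psi,\psi_*\in C^\infty(\T^2)$ as follows. The function $\psi$ equals $\pm1$ on the ball around $w_\pm$. The function $\psi_*$ equals $1$ near the closed ball around $w_*$, and $0$ on the other three balls. Put $D=\{0,2,4,8,\dots\}$ and
$$\phi=\sum_{j\ge1}j^{-2}\,(\psi\circ T^{2^{2j-1}})(\psi\circ T^{2^{2j}})\in A(\T^2).$$
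Let $\omega$ be random, with $\omega_0=w_*$, with $\omega_p=w_\pm$ chosen independently and fairly for $p\in D\setminus\{0\}$, and with $\omega_p=0$ for $p\notin D$. We regard functions on $\T^2$ as random variables through $x(\omega)$.

\emph{A pseudo-measure.} Let $\epsilon,\epsilon'$ be independent fair signs, and let $|u|,|u'|\le1$. Writing $u,u'$ as affine functions, we find $|\mathbb E[u(\epsilon)u'(\epsilon')e^{i\alpha\epsilon\epsilon'}]|\le\max(|\cos\alpha|,|\sin\alpha|)$. For large $|s|$, at least a fixed multiple of $|s|^{1/2}$ indices $j$ satisfy $|s|j^{-2}\in[\pi/6,\pi/3]$. Hence, for some $\delta>0$ and all functions with $|u_p|\le1$,
\begin{equation}\label{ten}
\Big|\mathbb E\Big[e^{is\phi}\prod_{p\in D}u_p(\omega_p)\Big]\Big|\le Ce^{-\delta|s|^{1/2}} .
\end{equation}
Every character $\chi$ of $\T^2$ is such a product, with $u_p=\chi\circ T^{-p}$. So for $c\in\R$,
$$\langle S,f\rangle=\int_\R is\,\mathbb E[f\,e^{is(\phi-c)}]\,ds$$
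defines a continuous functional on $A(\T^2)$. Integration by parts gives $(\phi-c)^2S=0$ and $\langle S,\phi-c\rangle=-\int\mathbb E[e^{is(\phi-c)}]\,ds$. By uniqueness of Fourier transforms we can fix $c$ so that the last number is not zero. The support of $S$ consists of points $x(\omega)$ of the above form at which $\phi=c$.

Let $\chi,\chi'$ be characters. Telescoping the product for $\chi'\circ T^k$ and using \eqref{ten}, we get
\begin{equation}\label{mix}
|\langle S,\chi\cdot(\chi'\circ T^k)\rangle-\langle S,\chi\rangle|\le C\sum_{p\in D}\max_{w\in\mathcal A}|\chi'(T^{k-p}w)-1| .
\end{equation}
The right side tends to $0$ as $\dist(k,D)\to\infty$.

\emph{Translates.} Call a finite non-empty set $L\subset\Z$ \emph{admissible} if the sets $D+i$, $i\in L$, are disjoint. Let $S_L$ be the convolution of the images of $S$ under the maps $T^{-i}$, $i\in L$. Thus $\langle S_L,\chi\rangle=\prod_{i\in L}\langle S,\chi\circ T^{-i}\rangle$.

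Each point of the support of $S_L$ is $x(\omega)$, where $\omega$ is a superposition of shifted words on the disjoint sets $D+i$. If $\omega_0=w_*$, then $0\in L$ and $\phi(x(\omega))=c$. So $f_0=\psi_*(\phi-c)$ vanishes on all these supports, while $\langle S,f_0\rangle\ne0$.

The set $D-D$ has density zero. So there is a sequence of integers $k$ along which $\dist(k,D-D)\to\infty$. If $L,L'$ are admissible, then $L\cup(L'+k)$ is admissible for large $k$ in this sequence, and
\begin{equation}\label{mix2}
\langle S_{L\cup(L'+k)},\,f\cdot(f'\circ T^k)\rangle\to\langle S_L,f\rangle\langle S_{L'},f'\rangle\qquad(f,f'\in A(\T^2)).
\end{equation}
For characters this follows from \eqref{mix}. The general case follows because the functionals on the left have bounded norms.

\emph{The ideal.} Let $\G$ act on the dual space $\R^2\times\R$ by the maps $a_{k,m}(x,z)=(T^kx+zm,z)$, $k\in\Z$, $m\in\Z^2$. For compactly supported $f\in A(\R^3)$ put $f^\natural(x)=\sum_{m\in\Z^2}f(x+m,1)\in A(\T^2)$. Define
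$$I=\{f\in A(\R^3);\ \langle S_L,(uf)^\natural\rangle=0\text{ for all }u\in C_c^\infty(\R^3)\text{ and all admissible }L\}.$$
This is a closed ideal. It is $\G$-invariant, because $(f\circ a_{k,m})^\natural=f^\natural\circ T^k$ and translates of admissible sets are admissible.

Let $I_1,I_2$ be invariant ideals which are not contained in $I$. Choose compactly supported $f_i\in I_i$ and admissible sets $L_i$ with $\langle S_{L_i},f_i^\natural\rangle\ne0$. We have the finite sum
$$f_1^\natural\cdot(f_2^\natural\circ T^k)=\sum_m\big(f_1\cdot(f_2\circ a_{k,m})\big)^\natural .$$
By \eqref{mix2}, some product $f_1\cdot(f_2\circ a_{k,m})$ is not in $I$. So $I$ is $\G$-prime.

The hull of $I$ lies in the closure of the union of the lifts to $\R^2\times\{1\}$ of the supports of the $S_L$. Choose $u\in C_c^\infty(\R^3)$ with $u^\natural=1$. The function $u(x,z)f_0(x)$ vanishes on the hull, but it is not in $I$, since $\langle S,f_0\rangle\ne0$. So $I$ is proper and differs from the kernel of its hull. Therefore it is not the kernel of any set.
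\end{proof}

\end{document}
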